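# UNBOUNDED IONADS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Left exact functors between Grothendieck toposes need not be accessible. Reiterman built a counterexample on $\mathbf{Set}$ from a proper class of measurable cardinals, while Adámek, Koubek and Trnková showed that consistently there is none. We determine the exact consistency strength. A non-accessible left exact functor, or equivalently an unbounded ionad, yields an inner model with a proper class of measurable cardinals. The two hypotheses are therefore equiconsistent. We also show that they are not equivalent: starting from a measurable limit of measurables, we obtain an unbounded ionad in a universe with no measurable cardinal. Our approach uses a notion of forcing that violates the covering lemma. Its conditions can be read as basic open sets for a comonad on $\mathbf{Set}$.

## Introduction

Every topological space is generated by a set of open subsets. A space presented by a left exact comonad may need a proper class of them, but only if there are large cardinals in some inner model. In this paper we find out how many.

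### Left exact functors

An *ionad* [Gar12] is a set $X$ with a left exact (finite-limit-preserving) comonad on $\mathbf{Set}^X$. It is *bounded* if it has a small basis. Equivalently, its comonad is accessible, or its coalgebras form a Grothendieck topos. All ionads are bounded if and only if all left exact functors between Grothendieck toposes are accessible, and it suffices to check this for endofunctors of $\mathbf{Set}$ (Proposition B.4).

Reiterman [Rei71] constructed a non-accessible left exact endofunctor of $\mathbf{Set}$ from a proper class of measurable cardinals; see [Bla76] for the connection with elementary embeddings. In the other direction, Adámek, Koubek and Trnková [AKT01] proved that left exact functors from presheaf categories to $\mathbf{Set}$ are accessible provided every uniform ultrafilter is regular. By [DJK81, Don88], enough regularity holds when there is no inner model with a measurable cardinal.

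These results place an unbounded ionad somewhere between one measurable cardinal and a proper class of them. To our knowledge this gap has remained open, as has the question of whether Reiterman's hypothesis is necessary. We settle both. In the chain

$$
\begin{array}{c}\text{a proper class}\\ \text{of measurables}\end{array}
\;\Longrightarrow\;
\begin{array}{c}\text{an unbounded}\\ \text{ionad}\end{array}
\;\Longrightarrow\;
\begin{array}{c}\text{an inner model with a}\\ \text{proper class of measurables}\end{array}
$$

the second implication is our main result (Corollary 3.4). The first cannot be reversed (Counterexample A.2).

### Comonads as spaces

Our terminology comes from Fairbanks, Carlson and Spivak [FCS26], who read a comonad on $\mathbf{Set}$ as a space. Each point has an infinitesimal neighborhood, or *halo*, and the value of the comonad at $A$ is the set of $A$-valued germs on halos. They also show how a category with a system of neighborhoods of its identities generates a comonad.

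A non-accessible halo supplies ultrafilters $U$ on arbitrarily large cardinals $\kappa$ whose ultrapowers obey a common size bound. These ultrapowers are usually ill-founded, so no measure can be read off from them. We instead use $U$ to specify neighborhoods of the identity in the free monoid $\kappa^{<\omega}$. The resulting comonad $C_U$ translates into set theory as follows.

| Comonads as spaces | Set theory |
|---|---|
| Neighborhood of the identity | $U$-branching tree |
| Basic open subset of $\kappa^{<\omega}$ | Forcing condition |
| Germ in $C_U(\mathcal P(\mu))$ | Name for a subset of $\mu$ |

*Table 1: Vocabulary for the main proof*

Below a mild anti-large-cardinal hypothesis, we bound the values of $C_U$ independently of $\kappa$. The forcing then adds few small sets, yet it adds a countable subset of $\kappa$ that no ground model set of size less than $\kappa$ contains. The covering lemma permits this only if the core model has large measurable cardinals.

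### Outline and contributions

The Background reviews halos and quotes the core model theory we need. Section 1 extracts ultrafilters from a halo. Section 2 bounds the comonad $C_U$. Section 3 proves the main theorem. Section 4 extends Reiterman's construction from measures to germs of measures. Appendix A uses this extension to remove all measurable cardinals.

## Background

### Halos

**Convention B.1.** We work in Gödel–Bernays set theory with global choice, which is conservative over ZFC. Given an ultrafilter, "almost all" means all elements of some member of it.

**Definition B.2.** For a filter $\mathcal N$ on a set $I$, the set of $A$-valued *germs* is
$$A^{\mathcal N}=\operatorname*{colim}_{Y\in\mathcal N}A^Y .$$
We write $[f]$ for the germ of $f$. The functor $(-)^{\mathcal N}$ is left exact. It is the halo given by the formal limit of the members of $\mathcal N$.

Let $F\colon\mathbf{Set}\to\mathbf{Set}$ be left exact and let $x\in F(I)$. A subset $Y\subseteq I$ is a *neighborhood* of $x$ if $x$ lies in the image of $F(Y)$. We write $\mathcal N_x$ for the set of neighborhoods.

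The following is standard; compare [AKT01].

**Lemma B.3.** *The set $\mathcal N_x$ is a filter, and $[f]\mapsto F(f)(x)$ is a natural injection $A^{\mathcal N_x}\to F(A)$. Moreover, $F$ is accessible if and only if there is a cardinal $\mu$ such that every element of every $F(I)$ has a neighborhood of size at most $\mu$.*

*Proof.* Since $F$ preserves injections and binary intersections, $\mathcal N_x$ is a filter. Since $F$ preserves equalizers, $F(f)(x)=F(g)(x)$ exactly when $f$ and $g$ agree on a neighborhood of $x$.

For infinite $\mu$, the last condition says that $F(I)$ is the union of the $F(Y)$ with $Y\subseteq I$ and $|Y|\le\mu$. This holds if $F$ preserves $\mu^+$-filtered colimits. Conversely, it exhibits $F$ as the left Kan extension of its restriction to sets of size at most $\mu$, so $F$ is accessible. ∎

**Proposition B.4.** *The following are equivalent.*

1. *Some left exact functor $\mathbf{Set}\to\mathbf{Set}$ is not accessible.*
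2. *Some ionad is unbounded.*
3. *Some left exact functor between Grothendieck toposes is not accessible.*
4. *Some pullback-preserving comonad on $\mathbf{Set}$ is not accessible.*

*Proof.* Given $F$ as in (1), the Artin gluing comonad $(A,B)\mapsto(A,B\times F(A))$ on $\mathbf{Set}^2$ witnesses (2). The corresponding comonad $A\mapsto A+A\times F(A)$ on $\mathbf{Set}$ witnesses (4). We have (4) ⇒ (1) because a pullback-preserving functor $C$ is the sum of its fibers over $C(1)$, each of which is left exact. The implication (2) ⇒ (3) is immediate.

Now suppose (1) fails, and let $F$ be a left exact functor between Grothendieck toposes. Sheafification functors are left exact and their right adjoints are accessible, so we may assume both toposes are presheaf categories. Evaluating at each object, we may assume the codomain is $\mathbf{Set}$.

The functor $L$ sending a presheaf to the sum of its values is comonadic over $\mathbf{Set}$, and its right adjoint $R$ is accessible. Each presheaf $Y$ is naturally the equalizer of $RLY\rightrightarrows RLRLY$. Hence $F$ is the equalizer of
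$$(FR)L\rightrightarrows(FR)LRL.$$
The functor $FR$ is a left exact endofunctor of $\mathbf{Set}$, so it is accessible. Therefore $F$ is accessible. ∎

### The core model

Recall that a *$\square_\lambda$-sequence* assigns to each limit ordinal $\alpha<\lambda^+$ a closed unbounded set $C_\alpha\subseteq\alpha$ of order type at most $\lambda$, with $C_\beta=C_\alpha\cap\beta$ whenever $\beta<\alpha$ is a limit point of $C_\alpha$.

We use the following results without proof. They are all the inner model theory that we need.

**Theorem B.5** ([Mit10, §4], [SZ04]). *Suppose no inner model has a cardinal $\kappa$ of Mitchell order $o(\kappa)=\kappa^{++}$. Then the core model $K$, a definable inner model of ZFC, has the following properties.*

1. *In every set forcing extension, the hypothesis still holds and the core model is still $K$.*
2. *For every singular strong limit cardinal $\lambda$, there is a $\square_\lambda$-sequence in $V$.*
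3. *Let $\kappa$ be a cardinal of $K$ with $2^{\aleph_0}<|\kappa|$. Suppose that all measurable cardinals of $K$ lie below some $\nu<\kappa$. Then every countable $x\subseteq\kappa$ is contained in some $y\in K$ with $|y|^K<\kappa$.*

Part (2) combines the weak covering lemma $(\lambda^+)^K=\lambda^+$ with $\square_\lambda$ in $K$.

Part (3) is Mitchell's covering lemma for sequences of measures [Mit10, Theorem 4.19], applied to a countably closed elementary substructure of size $2^{\aleph_0}$ containing $x$. That theorem provides $\delta<\kappa$ and a function $h\in K$ such that $x$ lies in the closure under $h$ of $\delta$ together with a system of indiscernibles for measures of $K$. Here all such indiscernibles lie below $\nu$. So we may take $y$ to be the closure of $\max(\delta,\nu)$ under $h$.

## 1. Ultrafilters

In this section we pass from a non-accessible halo to ultrafilters with small ultrapowers. We then show that a square sequence makes all of them continuous at one fixed regular cardinal.

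**Definition 1.1.** Let $b$ be a nondecreasing class function from cardinals to infinite cardinals. An ultrafilter $U$ is *bounded by $b$* if $|A^U|\le b(|A|)$ for every set $A$.

An ultrafilter on $\kappa$ is *uniform* if all its members have size $\kappa$. For regular $\rho$, an ultrafilter $U$ on $I$ is *$\rho$-indecomposable* if every function $I\to\rho$ is bounded on some member of $U$.

If $U$ is $\rho$-indecomposable, every decreasing $\rho$-sequence of members of $U$ has its intersection in $U$. Otherwise, the function recording the stage at which a point leaves the sequence would be bounded on no member of $U$.

**Lemma 1.2.** *Let $F\colon\mathbf{Set}\to\mathbf{Set}$ be left exact and not accessible, and put $b(\mu)=|F(\mu)|+\aleph_0$. Then arbitrarily large cardinals carry uniform ultrafilters bounded by $b$.*

*Proof.* The function $b$ is nondecreasing because $F$ preserves injections. Given an infinite $\mu$, Lemma B.3 provides $x\in F(I)$ whose neighborhoods all have size greater than $\mu$. Replace $I$ by a neighborhood of least size $\kappa$. Every member of $\mathcal N_x$ now has size $\kappa$, so $\mathcal N_x$ extends to a uniform ultrafilter $U$. The set $A^U$ is a quotient of $A^{\mathcal N_x}$, which embeds in $F(A)$. ∎

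The next proof uses Todorčević's walks [Tod07]. Its first step is a variant of Kanamori's analysis of least unbounded functions [Kan76].

**Proposition 1.3.** *Let $U$ be an ultrafilter on $I$. Let $\theta$ be a regular cardinal and $\lambda$ a cardinal such that*
$$|\omega^U|<\theta,\qquad |\theta^U|\le\lambda,\qquad \lambda^\theta=\lambda .$$
*If there is a $\square_\lambda$-sequence, then $U$ is $\lambda^+$-indecomposable.*

*Proof.* Put $\rho=\lambda^+$, and note that $\omega<\theta\le\lambda$. Extend the square sequence by $C_0=\varnothing$ and $C_{\alpha+1}=\{\alpha\}$. Call $z\colon I\to\rho$ *unbounded* if, for each $\beta<\rho$, we have $z(i)>\beta$ for almost all $i$. Suppose for a contradiction that some $f$ is unbounded.

*Step 1. There are an unbounded $z$ and an ordinal $\beta_0<\rho$ with the following property. For each $\beta\in[\beta_0,\rho)$ there is $\gamma<\rho$ such that $C_{z(i)}$ meets $[\beta,\gamma)$ for almost all $i$.*

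For $\beta\le\alpha$, the *walk* from $\alpha$ to $\beta$ is the finite sequence
$$\alpha=\alpha_0>\dots>\alpha_m=\beta,\qquad \alpha_{k+1}=\min(C_{\alpha_k}\setminus\beta).$$
If $\beta\le\beta'$, the walk to $\beta'$ follows the walk to $\beta$ for as long as the latter stays at or above $\beta'$.

For $\beta<\gamma\le f(i)$, let $n_{\beta,\gamma}(i)$ be the last $k$ such that the $k$th term of the walk from $f(i)$ to $\beta$ is at least $\gamma$. This number is nonincreasing in $\gamma$. By the previous observation it is nondecreasing in $\beta$.

The germs $[n_{\beta,\gamma}]$ lie in the linear order $\omega^U$. This order has size less than $\rho$, so every monotone function from $\rho$ into it is eventually constant. Thus for each $\beta$ the germ $[n_{\beta,\gamma}]$ has an eventual value as $\gamma$ increases. That value is nondecreasing in $\beta$, so it equals a fixed germ $[n]$ for all $\beta\ge\beta_0$.

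Let $z(i)$ be the $n(i)$th term of the walk from $f(i)$ to $\beta_0$; this is defined for almost all $i$. Since $[n]=[n_{\beta_0,\gamma}]$ for all large $\gamma$, the function $z$ is unbounded.

Now let $\beta\ge\beta_0$. For almost all $i$ we have $z(i)>\beta$, so $z(i)$ is also the $n(i)$th term of the walk to $\beta$. Choose $\gamma$ with $[n_{\beta,\gamma}]=[n]$. Then the next term, $\min(C_{z(i)}\setminus\beta)$, is less than $\gamma$ for almost all $i$.

*Step 2. For each $\beta\in[\beta_0,\rho)$ there are an increasing continuous sequence $(x_\xi)_{\xi\le\theta}$ in $\rho$ with $x_0=\beta$, and a function $t\colon I\to\theta$, such that for almost all $i$ the ordinal $x_{t(i)}$ is a limit point of $C_{z(i)}$ below $z(i)$.*

By Step 1 we can choose the sequence so that each $\xi<\theta$ belongs, for almost all $i$, to
$$S(i)=\{\xi<\theta : C_{z(i)}\text{ meets }[x_\xi,x_{\xi+1})\}.$$
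Suppose $S(i)$ were finite for almost all $i$. Then the functions $i\mapsto|S(i)\cap\xi|$, for $\xi<\theta$, would have distinct germs in $\omega^U$. This contradicts $|\omega^U|<\theta$.

So $S(i)$ is infinite for almost all $i$. Let $t(i)<\theta$ be the supremum of its first $\omega$ elements. By continuity, $x_{t(i)}$ is a limit point of $C_{z(i)}$. Finally, $x_\theta<z(i)$ for almost all $i$.

*Step 3. The contradiction.*

To the data of Step 2 attach the function $h\colon\theta\to\lambda+1$ given by $h(\xi)=\operatorname{otp}C_{x_\xi}$. Coherence of the square sequence gives
$$h(t(i))=\operatorname{otp}\bigl(C_{z(i)}\cap x_{t(i)}\bigr)\quad\text{for almost all }i.$$

Carry out Step 2 for $\rho$ many values of $\beta$, keeping the intervals $[x_0,x_\theta]$ pairwise disjoint. There are at most $|\theta^U|\cdot\lambda^\theta=\lambda$ possible pairs $([t],h)$. So two of the sequences, say $x$ and $x'$ with $x_\theta<x'_0$, have the same pair.

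For almost all $i$, the sets $C_{z(i)}\cap x_{t(i)}$ and $C_{z(i)}\cap x'_{t(i)}$ then have the same order type. But the first is a proper initial segment of the second, which is impossible. ∎

## 2. Trees

In this section we generate a comonad from an ultrafilter $U$ on $\kappa$. We show that a bound on $U$ passes to the comonad, provided $U$ is indecomposable at one regular cardinal.

We write $st$ for concatenation in the free monoid $\kappa^{<\omega}$, and we identify $\alpha<\kappa$ with a sequence of length one.

**Definition 2.1.** A *$U$-tree* is a set $T\subseteq\kappa^{<\omega}$ that contains the empty sequence, is closed under initial segments, and satisfies $\{\alpha: s\alpha\in T\}\in U$ for all $s\in T$. The intersection of two $U$-trees is a $U$-tree. We define
$$C_U(A)=\operatorname*{colim}_{T}A^T,$$
where $T$ ranges over $U$-trees. For a function $c$ on $\kappa^{<\omega}$, we write $c^s$ for the translate $t\mapsto c(st)$.

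**Remark 2.2.** If $T$ is a $U$-tree and $s\in T$, then $\{t:st\in T\}$ is again a $U$-tree. So the $U$-trees are a system of neighborhoods of the identity, making $\kappa^{<\omega}$ an *infinitesimal category* in the sense of [FCS26]. The functor $C_U$ is the density comonad of the associated basis. It preserves pullbacks and has one point. Its counit sends $[c]$ to $c(\varnothing)$, and its comultiplication sends $[c]$ to the germ of $s\mapsto[c^s]$.

Given $b$ as in Definition 1.1, define
$$b_0(\mu)=\mu,\qquad b_{\eta+1}(\mu)=b_\eta(\mu)\cdot b(b_\eta(\mu)),\qquad b_\eta(\mu)=\prod_{\zeta<\eta}b_\zeta(\mu)\ \text{ for limit }\eta .$$
These cardinals do not depend on $\kappa$ or $U$. The following is an instance of the terminal sequence argument from coalgebra [Wor05].

**Proposition 2.3.** *If $U$ is bounded by $b$ and is $\rho$-indecomposable, then $|C_U(A)|\le b_\rho(|A|)$ for every nonempty set $A$.*

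*Proof.* Every germ is represented by a total function $\kappa^{<\omega}\to A$. Define a decreasing sequence of equivalence relations on such functions:

- $c\sim_0 d$ if $c(\varnothing)=d(\varnothing)$;
- $c\sim_{\eta+1}d$ if $c\sim_\eta d$ and $c^\alpha\sim_\eta d^\alpha$ for almost all $\alpha$;
- at limit stages, take the intersection.

Let $Q_\eta$ be the set of $\sim_\eta$-classes. Then $Q_{\eta+1}$ embeds in $Q_\eta\times Q_\eta^U$. For limit $\eta$, the set $Q_\eta$ embeds in $\prod_{\zeta<\eta}Q_\zeta$. By induction, $|Q_\eta|\le b_\eta(|A|)$.

It remains to show that $c\sim_\rho d$ implies $[c]=[d]$. The sets $\{\alpha:c^\alpha\sim_\eta d^\alpha\}$, for $\eta<\rho$, form a decreasing sequence in $U$. By indecomposability their intersection is in $U$. That is, $c\sim_\rho d$ implies $c^\alpha\sim_\rho d^\alpha$ for almost all $\alpha$. Consequently
$$\{s : c^t\sim_\rho d^t\text{ for every initial segment }t\text{ of }s\}$$
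is a $U$-tree, and $c$ and $d$ agree on it. ∎

## 3. Forcing

The monoid $\kappa^{<\omega}$ is itself a coalgebra of $C_U$, with basic open subsets $sT=\{st:t\in T\}$. In this section we force with these subsets. The resulting poset is the tree version of Prikry forcing [Git10, §1], except that $U$ need not be countably complete.

**Definition 3.1.** The poset $\mathbb P_U$ consists of pairs $(s,T)$, where $s\in\kappa^{<\omega}$ and $T$ is a $U$-tree. We put $(s',T')\le(s,T)$ if $s'T'\subseteq sT$, and we call $s$ the *stem*. The stems in a generic filter have union a sequence $g\colon\omega\to\kappa$, and we write $V[g]$ for the extension.

We write $s\Vdash^*\varphi$ if some condition with stem $s$ forces $\varphi$.

Conditions with the same stem are compatible, so $s\Vdash^*\varphi$ and $s\Vdash^*\neg\varphi$ never both hold. If $(s,T)$ lies in the generic filter, then $g{\restriction}n\in sT$ for all $n\ge|s|$, and each such $g{\restriction}n$ is the stem of an extension of $(s,T)$. Hence:

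$$\text{if }\varphi\text{ holds in }V[g],\text{ then }g{\restriction}n\Vdash^*\varphi\text{ for all large }n.\tag{$*$}$$

**Proposition 3.2.** *Let $U$ be a uniform ultrafilter on $\kappa$, and let $g$ be generic for $\mathbb P_U$.*

1. *The range of $g$ is contained in no $y\in V$ with $|y|^V<\kappa$.*
2. *For every infinite cardinal $\mu$ of $V$, there is in $V[g]$ a surjection from $\omega\times C_U(\mathcal P(\mu))^V$ onto the power set of $\mu$.*

*Proof.* For (1), uniformity gives $\kappa\setminus y\in U$. So the conditions whose stem has an entry outside $y$ are dense.

For (2), choose in $V$ a set $R$ of functions $\kappa^{<\omega}\to\mathcal P(\mu)$ containing one representative of each germ. Let $\dot x$ name a set $x\subseteq\mu$, and define in $V$
$$c(s)=\{\xi<\mu : s\Vdash^*\xi\in\dot x\}.$$
Apply $(*)$ to the statements $\xi\in\dot x$ and $\xi\notin\dot x$. It shows that $\xi\in x$ if and only if $\xi\in c(g{\restriction}n)$ for all large $n$.

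Given a condition $(s,T)$, the translate $c^s$ agrees with some $r\in R$ on some $U$-tree $T'$. With $n=|s|$, the condition $(s,T\cap T')$ forces
$$c(g{\restriction}(n+m))=r\bigl(g(n),\dots,g(n+m-1)\bigr)\quad\text{for all }m.$$
By density, this equation holds in $V[g]$ for some $n<\omega$ and $r\in R$. Then
$$x=\{\xi<\mu:\xi\in r(g(n),\dots,g(n+m-1))\text{ for all large }m\}.$$
The right side depends only on $(n,r)$ and $g$, so it defines the required surjection. ∎

We can now prove the main result.

**Theorem 3.3.** *Suppose no inner model has a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$. If there is an unbounded ionad, then $K$ has a proper class of measurable cardinals.*

*Proof.* Suppose that all measurable cardinals of $K$ lie below $\nu$. By Proposition B.4 there is a non-accessible left exact functor on $\mathbf{Set}$. Let $b$ be the bound from Lemma 1.2.

Put $\theta=b(\aleph_0)^+$. Choose a singular strong limit cardinal $\lambda>b(\theta)$ of cofinality greater than $\theta$, so that $\lambda^\theta=\lambda$. Put $\rho=\lambda^+$. By Theorem B.5(2) and Proposition 1.3, every ultrafilter bounded by $b$ is $\rho$-indecomposable. Define
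$$\mu_1=b_\rho(2^{\aleph_0}),\qquad\mu_2=b_\rho(2^{\mu_1}).$$

None of these choices depends on an ultrafilter. So by Lemma 1.2 we may now choose a uniform ultrafilter $U$, bounded by $b$, on a cardinal $\kappa>\max(\nu,\mu_2)$. Let $g$ be generic for $\mathbb P_U$. Propositions 2.3 and 3.2(2) show that in $V[g]$
$$2^{\aleph_0}\le|\mu_1|<2^{|\mu_1|}\le|\mu_2|\le|\kappa| .$$

By Theorem B.5(1), the core model of $V[g]$ is $K$. Moreover $\kappa$ is a cardinal of $K$, because it is a cardinal of $V$. Thus Theorem B.5(3) applies in $V[g]$, and the range of $g$ is contained in some $y\in K$ with $|y|^K<\kappa$. Since $K\subseteq V$, this contradicts Proposition 3.2(1). ∎

**Corollary 3.4.** *If there is no inner model with a proper class of measurable cardinals, then every left exact functor between Grothendieck toposes is accessible, and every ionad is bounded.*

*Proof.* A cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$ is a measurable limit of measurables. Iterating a measure on it through the ordinals leaves behind an inner model with a proper class of measurables. So no inner model has such a cardinal, and Theorem 3.3 and Proposition B.4 apply. ∎

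## 4. Gluing

In this section we construct non-accessible halos. Reiterman's construction combines a proper class of measures. We show that the measures need only exist as germs at infinity in $\omega$. The resulting halos can then be glued over that common base.

We call the subsets $\{n\}\times\kappa$ of $\omega\times\kappa$ its *columns*.

**Definition 4.1.** A *germ of measures* on an uncountable strong limit cardinal $\kappa$ is a filter $\mathcal G$ on $\omega\times\kappa$ with the following properties.

1. It contains each $(\omega\setminus m)\times\kappa$, and each member meets all but finitely many columns.
2. Every function from $\omega\times\kappa$ to a set of size less than $\kappa$ agrees, on some member of $\mathcal G$, with a function of the first coordinate alone.
3. Every member has size $\kappa$.

**Example 4.2.** Let $U$ be a nonprincipal $\kappa$-complete ultrafilter on a measurable cardinal $\kappa$. The sets whose $n$th column belongs to $U$ for all large $n$ form a germ of measures.

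**Proposition 4.3.** *If a proper class of cardinals carry germs of measures, then there is an unbounded ionad.*

*Proof.* Choose a germ of measures $\mathcal G_\kappa$ on each of these cardinals. For a finite set $a$ of them, put $I_a=\omega\times\prod_{\kappa\in a}\kappa$. Let $\mathcal G_a$ be the filter on $I_a$ generated by the preimages of the cofinite subsets of $\omega$ and of the members of $\mathcal G_\kappa$ for $\kappa\in a$.

Let $a\subseteq a'$. Under the projection $I_{a'}\to I_a$, preimages of members are members. By (1), images of members are also members. So we have natural injections
$$A^{\mathcal G_a}\to A^{\mathcal G_{a'}} .$$

We claim this map is bijective when $a'=a\cup\{\kappa\}$ and $\kappa$ exceeds both $|A|$ and every element of $a$. View a function $f\colon I_{a'}\to A$ as a function from $\omega\times\kappa$ to $A^{P}$, where $P=\prod_{\kappa'\in a}\kappa'$. The set $A^P$ has size less than $\kappa$, because $\kappa$ is a strong limit. By (2), on a member of $\mathcal G_{a'}$ the function $f$ is independent of its $\kappa$-coordinate. This proves the claim.

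It follows that the directed colimit
$$F(A)=\operatorname*{colim}_a A^{\mathcal G_a}$$
can be computed using only cardinals at most $|A|$, so it is a set. Finite limits commute with directed colimits, so $F$ is left exact.

Let $x\in F(\kappa)$ be the germ of the projection $\omega\times\kappa\to\kappa$. If $Y\subseteq\kappa$ is a neighborhood of $x$, then the characteristic function of $\omega\times Y$ has the same germ in $F(2)$ as the constant function $1$. By injectivity, $\omega\times Y\in\mathcal G_\kappa$, and so $|Y|=\kappa$ by (3). Since $\kappa$ can be arbitrarily large, $F$ is not accessible by Lemma B.3. Proposition B.4 now gives an unbounded ionad. ∎

**Corollary 4.4.** *The existence of an unbounded ionad is equiconsistent with the existence of a proper class of measurable cardinals. If $V=K$ and no inner model has $o(\kappa)=\kappa^{++}$, the two statements are equivalent.*

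*Proof.* One direction is Example 4.2 and Proposition 4.3. The other is Corollary 3.4 for the first claim and Theorem 3.3 for the second. ∎

## Appendix A. Counterexamples

In this appendix we show that the inner model in Corollary 3.4 cannot be replaced by the universe itself. Prikry forcing destroys a measure, but its germ survives. The next lemma is a filter version of the indecomposable ultrafilter found by Prikry [Pri70].

**Lemma A.1.** *Let $U$ be a normal measure on $\kappa$, and let $g$ be a Prikry sequence for $U$. Then $\kappa$ carries a germ of measures in $V[g]$.*

*Proof.* As before, write $s\Vdash^*\varphi$ if some condition with stem $s$ forces $\varphi$. We use the following standard properties [Git10, §1].

- The cardinal $\kappa$ remains a strong limit.
- Each stem decides each statement, in the sense of $\Vdash^*$.
- Each stem decides, in the same sense, the value of each name for an element of a fixed ordinal less than $\kappa$.
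- Each member of $U$ contains a tail of $g$.

Let $(\varphi_s)$ be a family of statements in $V$, indexed by stems. Choose $A_s\in U$ such that $(s,A_s)$ decides $\varphi_s$. The diagonal intersection of the $A_s$ contains a tail of $g$, so $(g{\restriction}n,A_{g\restriction n})$ lies in the generic filter for all large $n$. Hence for all large $n$,
$$\varphi_{g\restriction n}\text{ holds in }V[g]\iff g{\restriction}n\Vdash^*\varphi_{g\restriction n}.\tag{$**$}$$

For $Y\subseteq\omega\times\kappa$ with name $\dot Y$, declare $Y\in\mathcal G$ if
$$\{\beta<\kappa: g{\restriction}n\Vdash^*(n,\beta)\in\dot Y\}\in U\quad\text{for all large }n.$$
If $Y\subseteq Y'$, then $(**)$ gives $g{\restriction}n\Vdash^*\dot Y\subseteq\dot Y'$ for all large $n$. So the definition is independent of the name, and $\mathcal G$ is upward closed. It is closed under intersections because $U$ is. We check the three conditions of Definition 4.1.

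For (1), the set $(\omega\setminus m)\times\kappa$ belongs to $\mathcal G$, as its canonical name shows. If $Y\in\mathcal G$, apply $(**)$ to the statements "column $|s|$ of $\dot Y$ is nonempty". It follows that $Y$ meets all but finitely many columns.

For (2), let $\dot f$ be a name forced to be a function $\omega\times\kappa\to\lambda$, where $\lambda<\kappa$. For each $s$ and $\beta$ there is $v(s,\beta)<\lambda$ with
$$s\Vdash^*\dot f(|s|,\beta)=v(s,\beta).$$
By $\kappa$-completeness, $v(s,\beta)$ takes a constant value $v(s)$ for almost all $\beta$. Put $h(n)=v(g{\restriction}n)$. The natural name for $\{(n,\beta):f(n,\beta)=h(n)\}$ shows that this set belongs to $\mathcal G$.

For (3), suppose $Y\in\mathcal G$ has size less than $\kappa$. Apply (2) to the function that sends $(n,\beta)$ to $\beta$ on $Y$ and to $0$ elsewhere. We obtain $Z\in\mathcal G$ with at most one point in each column. By $(**)$, for all large $n$ the stem $g{\restriction}n$ forces this fact in the sense of $\Vdash^*$. But it also forces two distinct points into column $n$ of $\dot Z$, a contradiction. ∎

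**Counterexample A.2** (Unbounded ionad without measurable cardinals). *If a measurable limit of measurable cardinals is consistent, then it is consistent that there is an unbounded ionad and no measurable cardinal.*

*Proof.* Let $\Omega$ be a measurable limit of measurables. Let $G$ be generic for Magidor's iteration of Prikry forcing over the measurable cardinals below $\Omega$, and write $G_\alpha$ for its first $\alpha$ stages. We use these properties of the iteration [Mag76; Git10, §6].

- At each measurable $\kappa<\Omega$ of $V$, it performs Prikry forcing with a normal measure of $V[G_\kappa]$.
- The stages from $\alpha$ onward add no bounded subsets to the least measurable cardinal $\ge\alpha$ of $V$.
- The first $\alpha$ stages have size less than any inaccessible cardinal above $\alpha$.
- The cardinal $\Omega$ remains measurable.

Let $\Omega_0\le\Omega$ be the least cardinal that is inaccessible in $V[G]$ and is a limit of measurable cardinals of $V$. Our model is $V[G]_{\Omega_0}$, with all its subsets in $V[G]$ as classes.

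By Lemma A.1, each measurable $\kappa<\Omega_0$ of $V$ carries a germ of measures in $V[G_{\kappa+1}]$. Later stages add no subsets of $\kappa$, so it remains a germ of measures. Proposition 4.3 therefore gives an unbounded ionad in our model.

Suppose $\mu<\Omega_0$ were measurable in $V[G]$. It is not measurable in $V$, since those cardinals now have cofinality $\omega$. It is not a limit of such cardinals either, by the choice of $\Omega_0$. So for some $\alpha<\mu$, the interval $[\alpha,\mu]$ contains no measurable cardinal of $V$.

The stages from $\alpha$ onward then add no subsets of $\mu$ or of $\mathcal P(\mu)$, so $\mu$ is measurable in $V[G_\alpha]$. This is an extension by forcing of size less than $\mu$. By the Lévy–Solovay theorem [LS67], $\mu$ is measurable in $V$, a contradiction. ∎

**Remark A.3.** We do not claim that the hypothesis of Counterexample A.2 is optimal. Corollary 3.4 shows that at least a proper class of measurables is needed.

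**Remark A.4.** Pullbacks cannot be replaced by weak pullbacks in Proposition B.4(4). The comonad of partitioned sets in [FCS26] preserves weak pullbacks and is non-accessible in ZFC.
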